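\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\numberwithin{equation}{section}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathfrak S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Growth and symmetry of complete critical metrics]
{Complete critical metrics for the quadratic scalar curvature functional: growth, symmetry and ends}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
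Let $(M^n,g)$, $n\geq5$, be a complete critical metric of
$\int_MS_g^2\,dV_g$ which is not scalar-flat. Catino, Mastrolia and
Monticelli proved that $S_g\notin L^p$ for $0<p\leq P_n$, with $P_n$
explicit. With no further assumption, we prove the stronger estimates
\[
 \vol(B_R)\geq cR^{2P_n},\qquad \vol\{|S_g|>t\}\geq ct^{-P_n}
\]
for large $R$ and small $t$. They are optimal for $n=6$ and $n\geq10$.
For $5\leq n\leq9$ and metrics with infinite isometry group, we enlarge
the rigidity range from $p\leq\frac n2$ to
$p\leq\frac n2+\frac{10-n}{2(n-4)}$, and new explicit examples show that
this range is optimal in each of these dimensions. We also prove that $M$
has only one end if $n\geq7$, and that the scalar curvature of a complete
four-dimensional critical metric cannot change sign.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size and the shape at infinity of complete
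Riemannian manifolds that are critical for
\[
 \cS^2(g)=\int_MS_g^2\,dV_g,
\]
where $S_g$ is the scalar curvature. All manifolds are smooth and
connected and have no boundary. A metric is called critical if the first
variation vanishes along every compactly supported deformation; the volume
is not constrained. Writing $S=S_g$, this amounts to
\begin{equation}\label{eq:EL}
 S\Ric-\Hess(S)=\frac{3}{4(n-1)}S^2g,\qquad
 \Delta S=\frac{n-4}{4(n-1)}S^2 .
\end{equation}
Scalar-flat metrics are trivial solutions, and one asks which conditions
at infinity leave no others. For $n\geq5$ set
\[
 P_n=\begin{cases} n/2,&5\leq n\leq9,\\[1mm]
 \frac{7n-10}{2(n-4)},&n\geq10.\end{cases}
\]
The following is known for complete critical metrics.
\begin{itemize}
\item Solutions with $S\geq0$ were classified by Catino \cite{Catino}.
Catino, Mastrolia and Monticelli \cite{CMM23} proved flatness for $n=2$,
and scalar-flatness for $n\geq5$ when $S\in L^2$ is bounded below.
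\item The lower bound was removed in \cite{CMM26} for $n\geq10$, in the
range $S\in L^p$, $1<p<P_n$, and by Zhang \cite{Zhang} for
$5\leq n\leq9$ and $p=2$. Both papers pass to a conformal quasi-Einstein
metric and derive a gradient estimate for $S$.
\item The strongest result so far is \cite[Theorem~1.3]{CMM}: for
$n\geq5$, either $S\equiv0$ or $S<0$, and $S\equiv0$ whenever $S\in L^p$
with $0<p\leq P_n$. That paper also proves scalar-flatness when $n=3$, and
when $n\geq5$ and the volume is finite. Its examples show that $P_n$ is
optimal for $n=6$ and $n\geq10$. It leaves open whether the range can be
enlarged for $n=5,7,8,9$.
\end{itemize}

Our first theorem replaces non-integrability by a rate of growth. We write
$B_R$ for the geodesic ball of radius $R$ about a fixed point.

\begin{theorem}\label{thm:growth}
Let $(M^n,g)$, $n\geq5$, be a complete critical metric of $\cS^2$ with
$S\not\equiv0$. There is $c>0$ such that, for all $R\geq2$ and all
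sufficiently small $t>0$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\vol(B_R)\geq cR^{2P_n}$;
\item $\vol\{|S|>t\}\geq ct^{-P_n}$;
\item $\displaystyle\int_{B_R}|S|^p\,dV\geq cR^{2(P_n-p)}$ if $0<p<P_n$,
and $\displaystyle\int_{B_R}|S|^{P_n}\,dV\geq c\log R$.
\end{enumerate}
\end{theorem}

Thus $g$ is scalar-flat as soon as one of these growth rates fails along
a sequence. This contains the $L^p$ theorem and the finite-volume theorem
of \cite{CMM}. For $5\leq n\leq10$, it shows that every complete critical
metric with less than Euclidean volume growth is scalar-flat, with no
hypothesis on $S$. All the rates are attained for $n=6$ and $n\geq10$: in
the examples of \cite[Theorems~1.4 and~1.5]{CMM}, $|S|$ is comparable to
the inverse square of the distance and $\vol(B_R)$ to $R^{2P_n}$.

We next turn to the range of exponents when $5\leq n\leq9$. For $k\geq1$
put
\[
 Q_{n,k}=\frac n2+\frac{k(10-n)}{2(n-4)},\qquad Q_n=Q_{n,1}>P_n.
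\]

\begin{theorem}\label{thm:symmetry}
Let $(M^n,g)$, $5\leq n\leq9$, be a complete critical metric of $\cS^2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $S\not\equiv0$ and a torus $\T^k$ acts effectively by isometries,
there is $c>0$ such that, for all sufficiently small $t>0$,
\[
 \int_{\{|S|>t\}}S^2\,dV\geq ct^{2-Q_{n,k}}.
\]
Moreover, $S\notin L^p$ for $0<p\leq Q_{n,k}$.
\item If the isometry group of $g$ is infinite and $S\in L^p$ for some
$0<p\leq Q_n$, then $S\equiv0$.
\end{enumerate}
\end{theorem}

The following examples show that (ii) is optimal in all five dimensions,
and that (i) is optimal for every $k\leq n-1$ except possibly $k=n-2$.

\begin{theorem}\label{thm:examples}
Let $5\leq n\leq9$, and let $1\leq k\leq n-3$ or $k=n-1$. Let $N$ be a
closed Einstein manifold of dimension $n-k-1$ with negative scalar
curvature, or a point if $k=n-1$. Then $\R^2\times\T^{k-1}\times N$
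carries a complete $\T^k$-invariant critical metric with bounded negative
scalar curvature such that, for $p>0$,
\[
 S\in L^p\quad\Longleftrightarrow\quad p>Q_{n,k}.
\]
\end{theorem}

For $k=n-1$ these are, up to scaling, the metrics of
\cite[Theorem~1.4]{CMM}. The cases $k\leq n-3$ appear to be new.

The six-dimensional example of \cite{CMM} lives on a cylinder $\R\times N$.
One might hope to prove that $P_n$ is optimal for $n=7,8,9$ by a similar
construction. This is impossible: on such manifolds rigidity holds without
any integrability assumption.

\begin{theorem}\label{thm:ends}
Let $(M^n,g)$, $n\geq7$, be a complete critical metric of $\cS^2$. If $M$,
or a connected covering of $M$, has more than one end, then $S\equiv0$.
\end{theorem}

By the example just mentioned, the statement fails for $n=6$. Finally, it
was asked in \cite{CMM26} whether $S$ can change sign. After \cite{CMM23}
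and \cite{CMM} only dimension four remains, and we settle it.

\begin{theorem}\label{thm:four}
Let $(M^4,g)$ be a complete critical metric of $\cS^2$. Then $S\equiv0$,
or $S<0$ everywhere, or $g$ is Einstein with $S>0$.
\end{theorem}

\begin{remark}
Let $P_n^*$ be the infimum of the $p>0$ for which some complete critical
metric has $0\not\equiv S\in L^p$. We do \emph{not} determine $P_n^*$ for
$n=5,7,8,9$. Theorem~\ref{thm:examples} narrows the known intervals as
follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 n&5&7&8&9\\ \hline
 \text{from \cite{CMM}}&[\frac52,\frac{25}2]&[\frac72,\frac{13}2]
   &[4,\frac{23}4]&[\frac92,\frac{53}{10}]\\
 \text{now}&[\frac52,5]&[\frac72,4]&[4,\frac{17}4]&[\frac92,\frac{23}5]
\end{array}
\]
Any example that lowers these upper bounds must have a finite isometry
group and, if $n\geq7$, a single end. For $n=6$ the symmetry assumption in
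Theorem~\ref{thm:symmetry} is necessary, since $P_6^*=3<4=Q_6$.
\end{remark}

The proofs of Theorems~\ref{thm:growth} and~\ref{thm:symmetry} start from
the gradient estimate and the conformal completeness proved in
\cite{CMM26,Zhang}. For Theorem~\ref{thm:growth} we transport volume along
the gradient flow of $|S|^{-1/2}$. For Theorem~\ref{thm:symmetry} we show
that each commuting Killing field raises the bottom of the spectrum of a
weighted Laplacian by a definite amount. Combining the Bochner formula
with spectral or entropy information is an idea we take from Li--Wang
\cite{LiWang} and Ledrappier--Wang \cite{LedrappierWang}, and the link
between spectrum and growth goes back to Brooks \cite{Brooks}. The volume
of the orbits is a standard tool for Einstein metrics with symmetry; see
for instance \cite{BohmLafuente}.

Theorem~\ref{thm:ends} uses the second variation along conformal
geodesics, as in \cite{FischerColbrie,CMM26,Zhang}. Our conformal factor
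corresponds to the borderline effective dimension in Wylie's splitting
theorem \cite{Wylie}. For $n\geq10$ the result is close, through
\cite{CMM26}, to known splitting theorems for weighted manifolds such as
those of \cite{MunteanuWang}; its main interest is for $n=7,8,9$.

Section~\ref{sec:rigidity} contains the proofs of
Theorems~\ref{thm:growth}, \ref{thm:symmetry} and~\ref{thm:ends}. The
examples are built in Section~\ref{sec:examples}, and
Section~\ref{sec:four} deals with dimension four.

\section{Higher-dimensional rigidity}\label{sec:rigidity}

\subsection{The conformal metric and the gradient estimate}
Let $n\geq5$ and put
\[
 a=n-4,\qquad \ell=10-n,\qquad
 \Lambda=\max\Bigl\{1,\frac{a^2}{3(n+2)}\Bigr\},
\]
so that $2P_n=4+a/\Lambda$. Given a metric $g$ and a function $\phi$, set
\[
 \rho=e^\phi,\qquad h=\rho^{-2}g,\qquad
 q=|\nabla\rho|_g^2=|\nabla\phi|_h^2,\qquad
 L=\Delta_h+a\ip{\nabla\phi}{\nabla\,\cdot\,}_h .
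\]
The operator $L$ is symmetric with respect to
$d\mu=\rho^a\,dV_h=\rho^{-4}\,dV_g$. The next lemma is the conformal
reduction of \cite{CMM26,Zhang}, together with its converse.

\begin{lemma}\label{lem:conformal}
The metric $g$ is critical with $S=-8(n-1)\rho^{-2}$ if and only if
\begin{equation}\label{eq:g-system}
 \Ric_g=-2\Hess_g\phi+4\,d\phi\otimes d\phi-6\rho^{-2}g,\qquad
 \Delta_g\phi=2|\nabla\phi|_g^2+a\rho^{-2},
\end{equation}
and this holds if and only if
\begin{equation}\label{eq:h-system}
 \Ric_h-a\Hess_h\phi=\ell\,(d\phi\otimes d\phi-h),\qquad L\phi=a.
\end{equation}
\end{lemma}

\begin{proof}
When $S=-8(n-1)\rho^{-2}$, the systems \eqref{eq:EL} and
\eqref{eq:g-system} coincide. Conversely, tracing \eqref{eq:g-system}
gives $S=-(2a+6n)\rho^{-2}=-8(n-1)\rho^{-2}$. The second equivalence
follows from the conformal change formulas, which read
\begin{align*}
 L\phi&=\rho^2\bigl(\Delta_g\phi-2|\nabla\phi|_g^2\bigr),\\
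 \Ric_h-a\Hess_h\phi&=\Ric_g+2\Hess_g\phi+(6-n)\,d\phi\otimes d\phi
 +(L\phi)\,h.\qedhere
\end{align*}
\end{proof}

For the rest of this section $g$ is a complete critical metric with
$S\not\equiv0$. By \cite[Lemma~4.1]{CMM}, $S<0$ everywhere, and we define
$\rho>0$ by $S=-8(n-1)\rho^{-2}$.

\begin{proposition}[\cite{CMM26,Zhang}]\label{prop:gradient}
One has $q\leq\Lambda$ on $M$. If $5\leq n\leq9$, then $h$ is complete.
\end{proposition}

For $5\leq n\leq9$ these are \cite[Propositions~4.2 and~5.2]{Zhang}. For
$n\geq10$, the metric $|S|^{6/(n-4)}g$ is complete by
\cite[Proposition~3.1]{CMM26}. It is a steady soliton or a steady
quasi-Einstein metric, so its scalar curvature is nonnegative by
\cite{Chen,Wang}. This is the inequality $q\leq\Lambda$; see
\cite[(4.1)--(4.2)]{CMM26}. Both papers assume that $S\in L^p$ for suitable
$p$, but the steps just quoted use only that $g$ is complete and $S<0$.

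\subsection{Volume growth}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Here everything refers to $g$. By \eqref{eq:g-system},
\begin{equation}\label{eq:rho}
 \rho\,\Delta\rho=3q+a .
\end{equation}

\medskip
\textit{Step 1.} The vector field $\nabla\rho$ is bounded, so its flow
$\Phi_s$ is defined for all $s\in\R$. Fix $x\in M$. Let
$y(s)=\rho(\Phi_s(x))$, and let $J(s)$ be the Jacobian of $\Phi_s$ at $x$.
Then $0\leq y'\leq\Lambda$, and $(\log J)'=(3y'+a)/y$ by \eqref{eq:rho}.
For $0\leq\tau\leq s$ we have $y(\tau)\leq y(s)$, whence
\[
 \frac{\Lambda}{y(\tau)}\geq\frac{y'(\tau)}{y(\tau)}
 +\frac{\Lambda-y'(\tau)}{y(s)} .
\]
Set $X=(y(0)+\Lambda s)/y(s)\geq1$. Integration gives
\[
 \Lambda\int_0^s\frac{d\tau}{y(\tau)}\geq\log\frac{y(s)}{y(0)}+X-1.
\]
Since $3+a/\Lambda=2P_n-1$, we obtain
\[
 J(s)\geq\Bigl(\frac{y(s)}{y(0)}\Bigr)^{2P_n-1}e^{a(X-1)/\Lambda}
 =\Bigl(1+\frac{\Lambda s}{\rho(x)}\Bigr)^{2P_n-1}
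 X^{1-2P_n}e^{a(X-1)/\Lambda}.
\]
As $a>0$, the function $X^{1-2P_n}e^{a(X-1)/\Lambda}$ has a positive
minimum $c_n$ on $[1,\infty)$. Therefore
\begin{equation}\label{eq:jacobian}
 J(s)\geq c_n\Bigl(1+\frac{\Lambda s}{\rho(x)}\Bigr)^{2P_n-1}
 \qquad(s\geq0).
\end{equation}

\medskip
\textit{Step 2.} By \eqref{eq:rho}, $\rho$ is not constant. Choose a
nonempty open set $U\subset B_{R_0}$ on which $q\geq q_0>0$ and
$\rho\leq\rho_0$. Along a flow line $\rho$ is nondecreasing, and it grows
at rate at least $q_0$ while the line is in $U$. Hence no flow line spends
total time greater than $\rho_0/q_0$ in $U$. Also,
$\Phi_s(U)\subset B_{R_0+\sqrt\Lambda s}$. By \eqref{eq:jacobian} and
Fubini's theorem, for all $T>0$,
\[
 cT^{2P_n}\leq\int_0^T\vol(\Phi_s(U))\,ds
 \leq\frac{\rho_0}{q_0}\vol\bigl(B_{R_0+\sqrt\Lambda T}\bigr).
\]
This proves (i), after decreasing $c$ to cover bounded $R$.

\medskip
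\textit{Step 3.} Let $r$ be the distance from the centre of $B_R$. Since
$\rho$ is Lipschitz, $|S|\geq c(1+r)^{-2}$. Thus $\{|S|>t\}$ contains a
ball of radius $c't^{-1/2}$ for small $t$, and (i) gives (ii) and the first
part of (iii). Finally,
\[
 \int_{B_R}(1+r)^{-2P_n}\,dV
 \geq2P_n\int_0^R\frac{\vol(B_s)}{(1+s)^{2P_n+1}}\,ds\geq c\log R .
 \qedhere
\]
\end{proof}

\subsection{Rigidity in the presence of symmetries}
In this subsection $5\leq n\leq9$, so $\ell>0$, $q\leq1$ and $h$ is
complete. All pointwise operations refer to $h$, and $\|\cdot\|$ is the
norm of $L^2(\mu)$.

Assume that $\T^k$ acts effectively by isometries of $g$. It preserves
$S$, hence also $\phi$, $h$, $\mu$ and $L$. Let $K_1,\dots,K_k$ be a basis
of the Killing fields that generate the action, and set
\[
 G_{ij}=\ip{K_i}{K_j},\qquad b=\sqrt{\det G},\qquad M_0=\{b>0\}.
\]
The complement of $M_0$ is the union of the fixed sets of the countably
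many circles in $\T^k$, so it has measure zero. A change of basis
multiplies $b$ by a constant. We may therefore take the $K_i$ orthonormal
at any given point of $M_0$. At that point, every invariant function
$\psi$ satisfies
\begin{equation}\label{eq:orbit-hessian}
 \sum_i\Hess\psi(K_i,K_i)=\frac12\sum_i\ip{\nabla|K_i|^2}{\nabla\psi}
 =\ip{\nabla\log b}{\nabla\psi}.
\end{equation}

\begin{lemma}\label{lem:orbit}
On $M_0$ one has $L\log b\geq k\ell$. For every $\psi\in C_c^\infty(M)$,
\begin{equation}\label{eq:directional}
 \int_M\ip{\nabla\phi}{\nabla\psi}^2\,d\mu\geq\frac{a^2}4\|\psi\|^2,\qquad
 \int_{M_0}\ip{\nabla\log b}{\nabla\psi}^2\,d\mu
 \geq\frac{k^2\ell^2}4\|\psi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
At a point of $M_0$, complete the orthonormal $K_i$ to an orthonormal
basis by vectors $e_\nu$. As the $K_i$ commute, $G$ is constant along
orbits and $\ip{\nabla_{e_\nu}K_i}{K_j}=-\ip{\nabla_{K_j}K_i}{e_\nu}$ is
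symmetric in $i,j$. Hence $e_\nu(G_{ij})=2\ip{\nabla_{e_\nu}K_i}{K_j}$.
By Bochner's identity for Killing fields,
\begin{align*}
 \Delta\log b&=\frac12\sum_i\Delta G_{ii}
 -\frac12\sum_{\nu,i,j}e_\nu(G_{ij})^2\\
 &=\sum_i\bigl(|\nabla K_i|^2-\Ric(K_i,K_i)\bigr)
 -2\sum_{\nu,i,j}\ip{\nabla_{e_\nu}K_i}{K_j}^2
 \geq-\sum_i\Ric(K_i,K_i).
\end{align*}
The inequality holds because each entry $\ip{\nabla_{e_\nu}K_i}{K_j}$
occurs twice, up to sign, in the skew-symmetric matrix $\nabla K_i$. Now
\eqref{eq:orbit-hessian}, \eqref{eq:h-system} and $d\phi(K_i)=0$ give
\[
 L\log b\geq-\sum_i(\Ric-a\Hess\phi)(K_i,K_i)=k\ell .
\]

From $L\phi=a$ we get
$a\|\psi\|^2=-2\int\psi\ip{\nabla\phi}{\nabla\psi}\,d\mu$, and the
Cauchy--Schwarz inequality yields the first estimate in
\eqref{eq:directional}. For the second, let $\delta>0$ and consider the
smooth functions $\beta=\frac12\log(b^2+\delta)$ and
$\chi=b^2/(b^2+\delta)$. On $M_0$ we have $\nabla\beta=\chi\nabla\log b$.
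Since $\chi$ is an increasing function of $b$, also $L\beta\geq k\ell\chi$
there. Thus
\[
 k\ell\int_M\chi\psi^2\,d\mu
 \leq-2\int_M\psi\ip{\nabla\beta}{\nabla\psi}\,d\mu
 \leq2\|\psi\|
 \Bigl(\int_{M_0}\ip{\nabla\log b}{\nabla\psi}^2\,d\mu\Bigr)^{1/2},
\]
and we let $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:spectrum}
Every invariant function $\psi\in W^{1,2}(M,h,\mu)$ satisfies
\[
 \|\nabla\psi\|^2\geq\frac{a^2+k\ell}{4}\,\|\psi\|^2 .
\]
\end{proposition}

\begin{proof}
Since $h$ is complete, $L$ is essentially self-adjoint on $C_c^\infty(M)$,
and $C_c^\infty(M)$ is dense in $W^{1,2}$; see
\cite[Chapter~11]{Grigoryan}. Averaging over $\T^k$ commutes with $L$, so
the same statements hold for invariant functions. Let $\lambda$ be the
bottom of the spectrum of $-L$ on invariant functions. It is the best
constant in the inequality we want to prove.

Let $\psi\in C_c^\infty(M)$ be invariant. The weighted Bochner formula and
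\eqref{eq:h-system} give
\begin{equation}\label{eq:bochner}
 \|L\psi\|^2+\ell\|\nabla\psi\|^2
 =\int_M\bigl(|\Hess\psi|^2+\ell\ip{\nabla\phi}{\nabla\psi}^2\bigr)\,d\mu .
\end{equation}
We claim that, almost everywhere,
\begin{equation}\label{eq:kato}
 |\Hess\psi|^2\geq\bigl|\nabla|\nabla\psi|\bigr|^2
 +\frac1k\ip{\nabla\log b}{\nabla\psi}^2 .
\end{equation}
The right side vanishes almost everywhere on $\{\nabla\psi=0\}$. At any
other point of $M_0$, the unit vector $e=\nabla\psi/|\nabla\psi|$ is
orthogonal to the $K_i$, which we take orthonormal. Hence
\[
 |\Hess\psi|^2\geq|\Hess\psi(e,\cdot)|^2+\sum_i\Hess\psi(K_i,K_i)^2,
\]
and \eqref{eq:kato} follows from \eqref{eq:orbit-hessian}.

The function $|\nabla\psi|$ is itself invariant, Lipschitz and compactly
supported. Therefore
$\int|\nabla|\nabla\psi||^2\,d\mu\geq\lambda\|\nabla\psi\|^2$.
Inserting this, \eqref{eq:kato} and \eqref{eq:directional} into
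\eqref{eq:bochner}, we find
\begin{equation}\label{eq:key}
 \|L\psi\|^2+\ell\|\nabla\psi\|^2
 \geq\lambda\|\nabla\psi\|^2+\frac\ell4(a^2+k\ell)\|\psi\|^2 .
\end{equation}
As $\lambda$ is in the spectrum, there are invariant
$\psi_j\in C_c^\infty(M)$ with $\|\psi_j\|=1$ and
$\|L\psi_j+\lambda\psi_j\|\to0$. Then $\|L\psi_j\|\to\lambda$ and
$\|\nabla\psi_j\|^2\to\lambda$. In the limit, \eqref{eq:key} becomes
\[
 \lambda^2+\ell\lambda\geq\lambda^2+\frac\ell4(a^2+k\ell),
\]
and we divide by $\ell>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
(i) Put
\[
 \sigma=Q_{n,k}-2=\frac{a^2+k\ell}{2a},\qquad V(s)=\mu(\{\phi<s\}).
\]
The measure $\mu$ is a constant multiple of $S^2\,dV_g$, and
$|S|=8(n-1)e^{-2\phi}$. So we must show that $V(T)\geq ce^{2\sigma T}$ for
large $T$. We may assume that $V$ is finite everywhere.

Let $F$ be bounded, piecewise continuous and compactly supported on $\R$.
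Test $L\phi=a$ with $\eta_j\int_\phi^\infty F(s)\,ds$, where
$\eta_j\to1$ are cutoffs with $0\leq\eta_j\leq1$ and
$\sup|\nabla\eta_j|\to0$. These test functions vanish outside a fixed set
of finite measure, and $q\leq1$, so the terms containing $\nabla\eta_j$
tend to zero. By Fubini's theorem,
\begin{equation}\label{eq:flux}
 \int_MF(\phi)\,q\,d\mu=a\int_\R F(s)V(s)\,ds .
\end{equation}

Let $\Psi$ be continuous and piecewise $C^1$, constant near $-\infty$ and
zero near $+\infty$. Then $\psi=\Psi(\phi)$ is invariant and belongs to
$W^{1,2}$. By \eqref{eq:flux} and Fubini's theorem,
\[
 \|\nabla\psi\|^2=a\int_\R\Psi'^2V\,ds,\qquad
 \|\psi\|^2=-2\int_\R\Psi\Psi'V\,ds.
\]
Proposition~\ref{prop:spectrum} therefore says that
\begin{equation}\label{eq:one-dim}
 \int_\R\Psi'(\Psi'+\sigma\Psi)V\,ds\geq0 .
\end{equation}
Fix $s_0$ with $V(s_0)>0$ and let $T>s_0+2$. Take $\Psi=1$ on
$(-\infty,s_0]$. Continue it by solving $\Psi'=-\sigma\Psi/2$ on
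$[s_0,s_0+1]$ and $\Psi'=-\sigma\Psi$ on $[s_0+1,T-1]$, and then let it
decrease linearly to zero on $[T-1,T]$. Now \eqref{eq:one-dim} gives
\[
 \frac{\sigma^2}4\int_{s_0}^{s_0+1}\Psi^2V\,ds
 \leq\int_{T-1}^T\Psi'^2V\,ds\leq Ce^{-2\sigma T}V(T).
\]
The left side is positive and independent of $T$, which proves the
estimate. For $2<p\leq Q_{n,k}$ it implies
\[
 \int_M|S|^p\,dV_g
 =(p-2)\int_0^\infty t^{p-3}\int_{\{|S|>t\}}S^2\,dV_g\,dt=\infty .
\]
The exponents $p\leq2$ are covered by Theorem~\ref{thm:growth}.

(ii) Suppose that $0\not\equiv S\in L^p$. The integral of $|S|^p$ over a
unit $g$-ball is positive and does not change when the centre moves along
an orbit of the isometry group. Hence orbits are bounded, and the isometry
group is a compact Lie group. Being infinite, it contains a circle. This
contradicts (i) with $k=1$.
\end{proof}

\subsection{Connectedness at infinity}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
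Coverings of complete critical metrics are complete and critical. So
assume, for a contradiction, that $S<0$ and that $M$ itself has more than
one end. Set
\[
 \kappa=\frac{2n}{n-2},\qquad \alpha=4-\kappa=\frac{2(n-4)}{n-2},\qquad
 \varepsilon=\frac{2(n-6)}{n-2}>0,\qquad \tilde g=\rho^{-2\kappa}g.
\]
We do not need $\tilde g$ to be complete. Unmarked quantities refer to $g$.

\medskip
\textit{Step 1.} Choose a compact set $K$ such that $M\setminus K$ has an
unbounded component $E$ and at least one other. For large $R$, the sphere
of radius $R$ is the disjoint union of two nonempty compact sets: its part
in $E$ and its part outside $E$. Among the curves in $\overline B_R$ that
join these sets, take one of least $\tilde g$-length, $\gamma_R$. By
minimality its interior lies in $B_R$. It is therefore a
$\tilde g$-geodesic with nonnegative second variation for fixed endpoints.
It meets $K$, and we parametrize it by $g$-arclength $t$ with
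$\gamma_R(0)\in K$.

The parameter intervals exhaust $\R$ as $R\to\infty$, and the curves solve
\begin{equation}\label{eq:pregeodesic}
 \nabla_{\dot\gamma}\dot\gamma=-\kappa\nabla^\perp\phi,
\end{equation}
where $\perp$ denotes the component orthogonal to $\dot\gamma$. As $g$ is
complete, a subsequence converges smoothly on compact intervals to a
solution $\gamma\colon\R\to M$. The traced second variation inequality
passes to the limit. Since the $\tilde g$-length element is
$\rho^{-\kappa}dt$, it reads
\begin{equation}\label{eq:index}
 \int_\R\rho^\kappa\Bigl((n-1)\eta'^2
 -\Ric_{\tilde g}(\dot\gamma,\dot\gamma)\,\eta^2\Bigr)dt\geq0
\end{equation}
for all compactly supported Lipschitz functions $\eta$.

\medskip
\textit{Step 2.} Along $\gamma$, \eqref{eq:pregeodesic} gives
$\phi''=\Hess\phi(\dot\gamma,\dot\gamma)-\kappa|\nabla^\perp\phi|^2$. As
in \cite[Section~3]{CMM26}, the conformal change formula and
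\eqref{eq:g-system} then yield
\begin{align*}
 \Ric_{\tilde g}(\dot\gamma,\dot\gamma)
 &=\Ric(\dot\gamma,\dot\gamma)+(n-2)\kappa\phi''+\kappa\Delta\phi\\
 &=\bigl((n-2)\kappa-2\bigr)\phi''+(4+2\kappa)\phi'^2
 +(\kappa a-6)\rho^{-2}\\
 &=(n-1)\Bigl(2\phi''+\frac8{n-2}\phi'^2+\varepsilon\rho^{-2}\Bigr).
\end{align*}
Put $\eta=\rho^{-2}\zeta$ in \eqref{eq:index}. Then
$\rho^\kappa\eta'^2=\rho^{-\alpha}(\zeta'-2\phi'\zeta)^2$, while
\[
 \int2\phi''\rho^{-\alpha}\zeta^2\,dt
 =\int\rho^{-\alpha}\bigl(2\alpha\phi'^2\zeta^2-4\phi'\zeta\zeta'\bigr)dt .
\]
The terms in $\phi'\zeta\zeta'$ cancel. So do those in $\phi'^2\zeta^2$,
because $4-2\alpha=8/(n-2)$. What remains is
$\int\rho^{-\alpha}\zeta'^2\,dt\geq
\varepsilon\int\rho^{-\alpha-2}\zeta^2\,dt$. In the variable
$s=\int_0^t\rho^\alpha$, which ranges over an interval $(s_-,s_+)$, this is
\begin{equation}\label{eq:hardy}
 \int\Bigl(\frac{d\zeta}{ds}\Bigr)^2ds
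 \geq\varepsilon\int\rho^{-2\alpha-2}\zeta^2\,ds .
\end{equation}

\medskip
\textit{Step 3.} Suppose that $s_+<\infty$, and let
$I_j=[s_+-2^{-j},s_+-2^{-j-1}]$ for large $j$. Testing \eqref{eq:hardy}
with a piecewise linear function equal to one on $I_j$ gives
$\int_{I_j}\rho^{-2\alpha-2}\,ds\leq C2^j$. With
$\vartheta=\alpha/(2\alpha+2)<1/2$, H\"older's inequality gives
\[
 \int_{I_j}\rho^{-\alpha}\,ds\leq C2^{-j(1-2\vartheta)} .
\]
This is summable in $j$. But $\rho^{-\alpha}ds=dt$, and $t$ is unbounded
above. Hence $s_+=\infty$, and in the same way $s_-=-\infty$. Now take
$\zeta=(1-|s|/R)_+$ in \eqref{eq:hardy} and let $R\to\infty$. The left side
tends to zero, while the right side is positive and increasing. This
contradiction proves the theorem.
\end{proof}

\section{Explicit complete examples}\label{sec:examples}

We solve \eqref{eq:h-system} on the product of $N$ with a doubly warped
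metric. The warped factor is of the type that underlies the toral black
holes, or AdS solitons; see \cite[Chapter~9]{Besse} and
\cite{HorowitzMyers}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Keep $a=n-4$ and $\ell=10-n$. Scale the metric $h_N$ of $N$ so that
$\Ric_{h_N}=-\ell h_N$, and let $g_0$ be a flat metric on $\T^{k-1}$. In
polar coordinates $(t,\theta)$ on $\R^2$, define
\begin{gather*}
 \Theta=\sqrt{a^2+k\ell},\qquad \tau=\tanh\frac{\Theta t}2,\qquad
 \rho=\Bigl(\cosh\frac{\Theta t}2\Bigr)^{2a/\Theta^2},\qquad
 v=\rho^{\ell/a},\\
 h=dt^2+\frac{4\tau^2v^2}{\Theta^2}\,d\theta^2+v^2g_0+h_N,\qquad
 g=\rho^2h .
\end{gather*}

\medskip
\textit{Step 1.} The functions $\rho$ and $v$ are even in $t$, and
$2\tau v/\Theta$ is odd with derivative one at $t=0$. So $h$ and $g$ are
smooth. The function $t$ is proper and $1$-Lipschitz for $h$, so $h$ is
complete. Since $\rho\geq1$, $g$ is complete too. The torus
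$\mathbb S^1\times\T^{k-1}$ acts effectively by isometries.

\medskip
\textit{Step 2.} Let $\phi=\log\rho$ and $x=\phi'$. Let $y_1,\dots,y_k$ be
the logarithmic derivatives of the warping functions in the $k$ flat
directions, and put $\Xi=ax+\sum_iy_i$. In an adapted orthonormal frame,
both $\Ric_h$ and $\Hess_h\phi$ are diagonal on the warped factor. Their
radial entries are $-\sum_i(y_i'+y_i^2)$ and $x'$, and their remaining
entries are $-y_i'-y_i\sum_jy_j$ and $xy_i$. The components of
\eqref{eq:h-system} along $N$ hold by the choice of $h_N$. The others are
\begin{equation}\label{eq:ode}
 x'+\Xi x=a,\qquad y_i'+\Xi y_i=\ell,\qquad
 \Xi'+\sum_iy_i^2+\ell x^2=\ell .
\end{equation}
In our case
\[
 x=\frac a\Theta\tau,\qquad y_1=y+z,\qquad y_2=\dots=y_k=y,
\]
where
\[
 y=\frac\ell\Theta\tau,\qquad
 z=\frac{\tau'}\tau=\frac{\Theta(1-\tau^2)}{2\tau}
 =\frac\Theta{\sinh\Theta t}.
\]
Thus $\Xi=\Theta\tau+z=\Theta\coth\Theta t$. The identities
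$\tau'+\Xi\tau=\Theta$ and $z'+\Xi z=0$ give the first two equations in
\eqref{eq:ode}. The third follows from
\[
 \Xi'=-z^2,\qquad ky^2+\ell x^2=\ell\tau^2,\qquad 2yz=\ell(1-\tau^2).
\]
So \eqref{eq:h-system} holds for $t>0$, and everywhere by continuity. By
Lemma~\ref{lem:conformal}, $g$ is critical and $S=-8(n-1)\rho^{-2}$, which
is negative and bounded.

\medskip
\textit{Step 3.} We have $\rho^nv^k=\rho^{2Q_{n,k}}$ and
$d\rho=(a/\Theta)\tau\rho\,dt$. Hence
\[
 dV_g=\frac2a\,\rho^{2Q_{n,k}-1}\,d\rho\,d\theta\,dV_{g_0}\,dV_{h_N},
 \qquad\rho\in[1,\infty).
\]
It follows that $S\in L^p$ exactly when $p>Q_{n,k}$.
\end{proof}

\begin{remark}
The last formula also shows that $\int_{\{|S|>t\}}S^2\,dV_g$ is comparable
to $t^{2-Q_{n,k}}$ as $t\to0$. Thus the rate in
Theorem~\ref{thm:symmetry}(i) is attained. One may take for $N$ any closed
hyperbolic manifold of dimension $n-k-1\geq2$.
\end{remark}

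\section{Dimension four: the sign of the scalar curvature}\label{sec:four}

For $n\geq5$, the sign of $S$ is determined in \cite{CMM} by using the
positive right side of the traced equation. That term vanishes when $n=4$.
We compensate with a Laplacian comparison that retains the strict
positivity of the weighted Ricci tensor.

Let $(M^4,g)$ be complete and critical, and let $\Omega$ be a component of
$\{S>0\}$. We use the following facts. The completion $X$ of $\Omega$ for
its length distance is a proper geodesic space homeomorphic to
$\overline\Omega$, and minimizing segments between points of $\Omega$ stay
in $\Omega$. This is \cite[Lemma~2.1]{CMM}. It is stated there for $n=3$,
but, as observed in the proof of \cite[Lemma~4.1]{CMM}, the argument uses
only the first equation in \eqref{eq:EL} and applies to either sign and in
any dimension.

On $\Omega$ put $u=S$, $w=\log u$ and
$\mathcal L=\Delta+\ip{\nabla w}{\nabla\,\cdot\,}$. Then \eqref{eq:EL}
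becomes
\begin{equation}\label{eq:four}
 \Ric=\Hess w+dw\otimes dw+\frac u4\,g,\qquad\mathcal Lw=0 .
\end{equation}
Fix $o\in\Omega$ and let $r=d_X(o,\cdot)$.

\begin{lemma}\label{lem:comparison}
Near each $x\in\Omega\setminus\{o\}$ there is a smooth function
$\hat r\geq r$ such that, at $x$,
\[
 \hat r=r,\qquad|\nabla\hat r|=1,\qquad
 \mathcal L\hat r\leq\frac{13}r-\sqrt u .
\]
\end{lemma}

\begin{proof}
Let $\gamma\colon[0,d]\to\Omega$ be a unit-speed minimizing segment from
$o$ to $x$, and let $\zeta(t)=t/d$. Extend each small $Y\in T_xM$ to a
parallel field along $\gamma$, and define $\hat r(\exp_xY)$ as the length
of $t\mapsto\exp_{\gamma(t)}(\zeta(t)Y(t))$. Then $\hat r\geq r$,
$\hat r(x)=d$ and $\nabla\hat r(x)=\gamma'(d)$. The second variation
formula, \eqref{eq:four} and an integration by parts give
\begin{align*}
 \mathcal L\hat r(x)
 &=w'(d)+\int_0^d\Bigl(3\zeta'^2
 -\zeta^2\bigl(w''+w'^2+\tfrac14u\bigr)\Bigr)dt\\
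 &=\int_0^d\Bigl(3\zeta'^2+2\zeta\zeta'w'
 -\zeta^2\bigl(w'^2+\tfrac14u\bigr)\Bigr)dt\\
 &\leq\int_0^d\Bigl(5\zeta'^2
 -\zeta^2\bigl(\tfrac12w'^2+\tfrac14u\bigr)\Bigr)dt .
\end{align*}
On the other hand, by Young's inequality,
\[
 \sqrt{u(x)}=\int_0^d\Bigl(\tfrac12\zeta^2w'+2\zeta\zeta'\Bigr)\sqrt u\,dt
 \leq\int_0^d\Bigl(8\zeta'^2
 +\zeta^2\bigl(\tfrac12w'^2+\tfrac14u\bigr)\Bigr)dt .
\]
We add the two estimates and use $\int_0^d\zeta'^2\,dt=1/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
If $S\leq0$, the strong maximum principle for the harmonic function $S$
gives $S\equiv0$ or $S<0$. Otherwise let $\Omega$ be as above, and extend
$u$ continuously to $X$, by zero on $\partial\Omega$.

For $R>0$, the function $u\,(R-r)^2$ attains its maximum over the compact
set $\{r\leq R\}$ at a point $x_R\in\Omega$ with $r_R=r(x_R)<R$. If
$x_R\neq o$, then $w+2\log(R-\hat r)$ has a local maximum at $x_R$. Since
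$\mathcal Lw=0$, this gives $\mathcal L\hat r(x_R)\geq-1/(R-r_R)$. By
Lemma~\ref{lem:comparison},
\[
 R\sqrt{u(o)}\leq(R-r_R)\sqrt{u(x_R)}\leq\frac{13R}{r_R}+1 .
\]
Hence $r_R$ stays bounded as $R\to\infty$, and a subsequence of $x_R$
converges to some $x_\infty\in X$. For each $y\in\Omega$ and large $R$ we
have $u(x_R)\geq u(y)(1-r(y)/R)^2$, so $u(x_\infty)\geq u(y)>0$. Thus the
harmonic function $u$ attains its maximum at the interior point
$x_\infty$, and it is a positive constant on $\Omega$. It follows that
$\partial\Omega=\varnothing$ and $\Omega=M$. By \eqref{eq:four}, $g$ is
Einstein.
\end{proof}

\end{document}
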